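\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\A{\mathbb A}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Ribet points and the exponential local--global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential local--global principle predicts that a subvariety of a semi-abelian variety which meets a finitely generated group modulo every ideal contains a point of that group. We prove this, in its strong adelic form, for the group generated by a Ribet point on an extension of a CM elliptic curve by $\Gm$. Such a group is cyclic and Zariski dense in a surface, and no condition is placed on the subvariety. As an application, we show that the Brauer--Manin obstruction cuts out exactly the rational points on a class of twice-punctured genus one curves of rank one, answering a question of Harari and Voloch for these curves. The proof compares the size of the moduli at which a Ribet point has given order with a bound for the proximity of a curve to its division points.
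\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a semi-abelian variety over a number field $K$, let $\Gamma\subset G(K)$ be a finitely generated subgroup, and let $X\subset G$ be a closed subvariety, not necessarily irreducible. For all but finitely many places $v$, the group $\Gamma$ lies in a profinite subgroup of $G(K_v)$, so its profinite completion $\widehat{\Gamma}$ maps to $G(K_v)$. We define
\[
\widehat{\Gamma}_X:=\{\xi\in\widehat{\Gamma}:\text{the image of $\xi$ lies in $X(K_v)$ for all but finitely many $v$}\}.
\]
This set contains $\Gamma\cap X(K)$. The \textit{exponential local--global principle}, in its adelic form, asserts that $\widehat{\Gamma}_X$ is the closure of $\Gamma\cap X(K)$. For tori the problem goes back to Skolem \cite{skolem}. For abelian varieties it is a form of the adelic Mordell--Lang conjecture of Stoll \cite{stoll}. For generalised Jacobians it was studied by Harari and Voloch \cite{HV}, who showed that it governs the Brauer--Manin obstruction on affine curves.

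The principle is known when $X$ is finite, by work of Schinzel \cite{schinzel}, Stoll \cite{stoll} and Harari and Voloch \cite{HV}; for translates of subgroups see also Hsia and Silverman \cite{HS}. Bartolome, Bilu and Luca \cite{BBL} proved Skolem's conjecture for power sums whose roots generate a group of rank one, in which case the Zariski closure of $\Gamma$ is one-dimensional. For a cyclic group the next case is that of a curve $X$ in a surface in which $\Gamma$ is Zariski dense. When $G=\Gm^2$ this contains Skolem's conjecture for simple recurrences of order three, which is open (see \cite{bacik} for recent work on local--global principles for recurrences). We know of no cyclic Zariski dense subgroup of a semi-abelian surface for which the principle had been proved for all curves.

Our first result proves it for the groups generated by \textit{Ribet points}. Let $E$ be an elliptic curve with complex multiplication. Each point $Q$ of $E$ determines an extension $G_Q$ of $E$ by $\Gm$. Let $\delta$ be twice a non-zero endomorphism of trace zero. Jacquinot and Ribet \cite{JR} discovered that every point $P$ of $E$ has a distinguished lift $\rho(P)$ to $G_{\delta P}$; the construction is recalled in Section \ref{sec:ribet}. If $P$ has infinite order, then $G_{\delta P}$ is not isogenous to a product, and the multiples of $\rho(P)$ are Zariski dense in it. We say that $\Gamma\subset G(K)$ is \textit{of Ribet type} if it has rank one and, over a finite extension of $K$, there is an isomorphism $G\simeq G_{\delta P}$, with $P$ of infinite order, under which $\Gamma$ contains a non-zero multiple of $\rho(P)$.

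\begin{theorem}\label{thm1}
Suppose that $\Gamma\subset G(K)$ is of Ribet type. Then for every closed subvariety $X\subsetneq G$ we have
\[
\widehat{\Gamma}_X=\Gamma\cap X(K).
\]
\end{theorem}

In terms of congruences, this gives the following statement.

\begin{corollary}\label{cor1}
Let $\Gamma\subset G(K)$ be of Ribet type. Let $S$ be a finite set of places such that $G$ extends to a semi-abelian scheme $\cG$ over $\cO_{K,S}$ with $\Gamma\subset\cG(\cO_{K,S})$, and let $\cX\subset\cG$ be a closed subscheme. Suppose that, for every non-zero ideal $\mathfrak{m}$ of $\cO_{K,S}$, some element of $\Gamma$ lies in $\cX$ modulo $\mathfrak{m}$. Then some element of $\Gamma$ lies in $\cX(\cO_{K,S})$.
\end{corollary}

The second result concerns affine curves. For a smooth curve $Y$ over a number field $K_0$, write $Y(\A)^{\Br}_f$ for the image of the Brauer--Manin set $Y(\A_{K_0})^{\Br}$ in the set of finite adelic points of $Y$. If this image is $Y(K_0)$, then the Brauer--Manin obstruction is the only obstruction to the existence of $S$-integral points, for every $S$ and every integral model of $Y$. Harari and Voloch \cite{HV} asked when the obstruction accounts for the integral points of a hyperbolic curve. They conjectured that it does in genus zero, and showed that it need not for an elliptic curve with one point removed. Over $\Q$, a positive answer is available when $Y$ carries a non-constant unit (compare \cite{LX}), or when the Jacobian of its compactification has a non-zero quotient with finite Mordell--Weil and Tate--Shafarevich groups \cite{stoll}. The next theorem applies to curves with neither property.

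\begin{theorem}\label{thm2}
Let $K_0$ be a totally real field, and let $E/K_0$ be an elliptic curve with geometric complex multiplication by an order in an imaginary quadratic field $F$. Suppose that $E(K_0)$ has rank at most one and that the Tate--Shafarevich group of $E$ is finite. Let $C$ be a smooth projective curve of genus one with Jacobian $E$, and let $D$ be a closed point of $C$ with residue field $K_0F$. Then
\[
Y(\A)^{\Br}_f=Y(K_0)
\]
for $Y=C-D$, and more generally for every smooth geometrically connected curve $Y$ with a non-constant morphism to $C-D$.
\end{theorem}

\begin{remark}
When $K_0=\Q$, the hypotheses on $E$ hold for every CM curve of analytic rank one, by Gross--Zagier \cite{GZ} and Kolyvagin \cite{kolyvagin}. One may then take $C=E$, and take $D$ to be any point of $E(F)-E(\Q)$ together with its conjugate. An explicit example is given in Section \ref{sec:example}.
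\end{remark}

\begin{remark}
These theorems settle the two problems only for the groups and curves described. Both remain open in general, and we prove nothing about $\Gm^2$. The limits of the method are discussed in Section \ref{sec:limits}.
\end{remark}

\subsection{Denominators and proximity}
Write $R=\rho(P)$, and suppose that $n\in\widehat{\Z}$ is such that $nR$ lies on $X$ at almost all places. Let $\fc_M$ be the largest modulus to which $MR$ vanishes. By Dirichlet's principle, $n$ is congruent modulo $M$ to a fraction $a/b$ with $a$ and $b$ of size about $\sqrt{M}$. There are $|b|^3$ points $y$ with $by=aR$, but we show that $nR$ is congruent modulo $\fc_M$ to a point of a distinguished subscheme of degree $b^2$. Unless this subscheme meets $X$, which happens for only finitely many $a/b$, a height computation gives
\[
\log\Nm\fc_M\ll M.
\]

On the other hand, $MR$ vanishes modulo the denominator of $\pi P$ for every endomorphism $\pi$ of degree $M$. By Siegel's theorem, one such denominator already has logarithmic size comparable to $M$. Choosing $M$ to be the degree of many endomorphisms gives a contradiction.

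Taking the terms of a divisibility sequence as moduli is an idea used in \cite{BBL}. Dirichlet's principle is a standard way of placing a torsion point on a special curve of small degree; see for example \cite{habegger}. The gain from having many elements of the same norm is the one Erd\H{o}s used for unit distances \cite{erdos}.

\section{Ribet points}\label{sec:ribet}
In this section we recall the construction of Ribet points and prove the lower bound for $\fc_M$.

\subsection{A brief review of the Poincar\'e biextension}
Let $E/K$ be an elliptic curve such that $\cO:=\End_K(E)$ is an imaginary quadratic order. Let $S$ be a finite set of places, containing the archimedean ones, such that $E$ has a smooth Weierstrass model over $A:=\cO_{K,S}$. We denote this model by $E$ as well, and identify it with its dual. The dual of $\pi\in\cO$ is then its complex conjugate $\overline{\pi}$, and $\deg\pi=\pi\overline{\pi}$.

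Let $\cP\to E\times E$ be the $\Gm$-torsor attached to the Poincar\'e bundle, and let $e$ be its base point above $(0,0)$. It is symmetric in the two variables, and it is a biextension \cite[Exp.~VII, VIII]{SGA7}. In particular, for any point $y$ of $E$ with values in an $A$-algebra, the restriction $G_y$ of $\cP$ to $E\times\{y\}$ is a commutative group scheme, which is an extension of $E$ by $\Gm$. Over a field, $y\mapsto G_y$ is an isomorphism from the group of points of $E$ to the group of such extensions. The point $e$ is the neutral element of $G_0=E\times\Gm$. We use the following standard properties.
\begin{enumerate}[(P1)]
\item For $a,b\in\Z$, the two partial group laws give a morphism $[a,b]:\cP\to\cP$ above $(x,y)\mapsto(ax,by)$. It fixes $e$, and satisfies $[a,b](uz)=u^{ab}[a,b](z)$ for $u\in\Gm$, as well as $[a,b]\circ[a',b']=[aa',bb']$. On $G_y$, the map $[a,1]$ is multiplication by $a$, and $[1,b]:G_y\to G_{by}$ is a homomorphism.
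\item For $\pi\in\cO$, there is an isomorphism of biextensions $(1\times\pi)^*\cP\simeq(\overline{\pi}\times1)^*\cP$. It gives homomorphisms $\theta_{\pi,y}:G_{\pi y}\to G_y$ above $\overline{\pi}$, functorial in $y$.
\item Two morphisms $E\to\cP$ with the same projection to $E\times E$ and the same value at $0$ are equal, because a unit on $E$ comes from $A^\times$.
\end{enumerate}

Fix a non-zero $\delta_0\in\cO$ with $\overline{\delta}_0=-\delta_0$, and put $\delta=2\delta_0$. By (P2) and symmetry,
\[
(1,\delta_0)^*\cP\simeq(-\delta_0,1)^*\cP\simeq\big((1,\delta_0)^*\cP\big)^{-1}.
\]
Hence the torsor $(1,\delta)^*\cP$ on $E$ is trivial. The \textit{Ribet section} is the unique morphism
\[
\rho:E\to\cP
\]
above $t\mapsto(t,\delta t)$ with $\rho(0)=e$. Thus $\rho(t)$ is a point of $G_{\delta t}$ lifting $t$. By (P3),
\begin{equation}\label{eqn:homog}
\rho(ct)=[c,c]\rho(t)\qquad\text{for all }c\in\Z.
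\end{equation}

For $\pi\in\Z$, the following lemma is due to Bertrand and Edixhoven \cite{BE}, who compute the relevant multiple of $\rho(t)$ in terms of the Weil pairing.

\begin{lemma}\label{lem:order}
Let $B$ be an $A$-algebra, and let $t\in E(B)$ and $\pi\in\cO$ satisfy $\pi t=0$. Then $(\deg\pi)\rho(t)=0$ in $G_{\delta t}(B)$.
\end{lemma}
\begin{proof}
Consider the two morphisms $E\to\cP$ given by
\[
t\mapsto[\deg\pi,1]\rho(t),\qquad t\mapsto\theta_{\pi,\delta t}(\rho(\pi t)).
\]
Both lie above $t\mapsto(\overline{\pi}\pi t,\delta t)$ and send $0$ to $e$, so they are equal by (P3). If $\pi t=0$, then $\rho(\pi t)=e$ is neutral, and hence so is its image under the homomorphism $\theta_{\pi,\delta t}$.
\end{proof}

The next lemma is a local form of the fact that Ribet points have relative height zero (see \cite{bertrand}). It is needed only for Theorem \ref{thm2}.

\begin{lemma}\label{lem:compact}
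Let $P\in E(K)$. For every place $w$ of $K$, the point $\rho(P)$ generates a relatively compact subgroup of $G_{\delta P}(K_w)$.
\end{lemma}
\begin{proof}
Choose a continuous function $\lambda_0:\cP(K_w)\to\R$ with $\lambda_0(uz)=\lambda_0(z)+\log|u|_w$. The function $\lambda_0\circ[2,2]-4\lambda_0$ descends to the compact space $(E\times E)(K_w)$, so it is bounded. Hence $\lambda:=\lim_j4^{-j}\lambda_0\circ[2,2]^j$ exists and is continuous. It has the same equivariance as $\lambda_0$, and satisfies $\lambda\circ[2,2]=4\lambda$.

A bounded function $f$ on an abelian group with $f(2t)=4f(t)$ is zero. By \eqref{eqn:homog} this applies to $\lambda\circ\rho$ on $E(K_w)$. It also applies to $\lambda\circ[n,1]-n\lambda$, which descends to $(E\times E)(K_w)$. Therefore all multiples of $\rho(P)$ lie in the compact set $\{\lambda=0\}$.
\end{proof}

\subsection{The moduli at which a Ribet point has given order}
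From now until the end of Section \ref{sec:proximity}, we fix a point $P\in E(K)=E(A)$ of infinite order, and write
\[
\cG:=G_{\delta P},\qquad G:=\cG_K,\qquad R:=\rho(P)\in\cG(A).
\]
For a non-zero ideal $\mathfrak{a}\subset A$, let $\Nm\mathfrak{a}=\#(A/\mathfrak{a})$. For $M\geq1$, let $\fc_M\subset A$ be the ideal of the closed subscheme of $\Spec A$ on which $MR=0$. For non-zero $\pi\in\cO$, let $\fd_\pi$ be the ideal of the closed subscheme on which $\pi P=0$. These ideals are non-zero, and Lemma \ref{lem:order} gives
\begin{equation}\label{eqn:incl}
\fc_{\deg\pi}\subset\fd_\pi.
\end{equation}

The ideal $\fd_\pi^2$ is the denominator of the Weierstrass coordinate $x(\pi P)$ in $A$. The height $h(x(\pi P))$ differs by a bounded amount from a fixed positive multiple of $\deg\pi$, by the theory of the canonical height. Siegel's theorem \cite[Theorem IX.3.1]{silverman} says that, for each place $v$,
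\[
\log\max\{1,|x(Q)|_v\}=o(h(x(Q)))\qquad\text{for }Q\in E(K),\ h(x(Q))\to\infty.
\]
Applying this to the places in $S$, we obtain $\kappa_1,\kappa_2,M_0>0$ such that
\begin{equation}\label{eqn:siegel}
\begin{aligned}
\log\Nm\fd_\pi&\geq\kappa_1\deg\pi&&\text{if }\deg\pi\geq M_0,\\
\log\Nm\fd_\pi&\leq\kappa_2\deg\pi&&\text{for all }\pi\neq0.
\end{aligned}
\end{equation}

Infinitely many primes are of the form $\varpi\overline{\varpi}$ with $\varpi\in\cO$, namely those which split completely in the ring class field of $\cO$ and do not divide its discriminant. We fix such a prime $p=\varpi\overline{\varpi}$ with
\[
p-1\geq2\kappa_2/\kappa_1.
\]
Since $p$ is unramified, $\varpi\cO$ and $\overline{\varpi}\cO$ are distinct maximal ideals.

\begin{proposition}\label{prop:lower}
Let $m\geq1$ and $k\geq0$ be integers, and suppose that $M:=m^2p^k\geq M_0$. Then
\[
\log\Nm\fc_M\geq\tfrac12\kappa_1(k+1)M.
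\]
\end{proposition}
\begin{proof}
For $0\leq i\leq k$, put $\pi_i=m\varpi^i\overline{\varpi}^{k-i}$ and $\fd_i=\fd_{\pi_i}$. Each $\pi_i$ has degree $M$, so $\fc_M\subset\bigcap_i\fd_i$ by \eqref{eqn:incl}. Non-negative real numbers $a_0,\ldots,a_k$ satisfy
\[
\max_ia_i\geq\sum_ia_i-\sum_{i<j}\min\{a_i,a_j\}.
\]
Applying this to the valuations of the $\fd_i$ at each prime of $A$, we get
\[
\log\Nm\fc_M\geq\sum_i\log\Nm\fd_i-\sum_{i<j}\log\Nm(\fd_i+\fd_j).
\]
For $i<j$, the elements $\varpi^{j-i}$ and $\overline{\varpi}^{j-i}$ generate the unit ideal. Hence $\pi_i\cO+\pi_j\cO$ is generated by $\pi_{ij}=m\varpi^i\overline{\varpi}^{k-j}$, which has degree $M/p^{j-i}$. It follows that $\pi_{ij}P=0$ modulo $\fd_i+\fd_j$, that is, $\fd_{\pi_{ij}}\subset\fd_i+\fd_j$. By \eqref{eqn:siegel},
\[
\log\Nm\fc_M\geq\kappa_1(k+1)M-\kappa_2\sum_{i<j}\frac{M}{p^{j-i}}\geq(k+1)M\Big(\kappa_1-\frac{\kappa_2}{p-1}\Big),
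\]
and the result follows from the choice of $p$.
\end{proof}

\section{Bounding the proximity of division points to a curve}\label{sec:proximity}
In this section we prove the upper bound for $\fc_M$, and deduce Theorem \ref{thm1}.

\subsection{Heights and division points}
Let $\overline{G}$ be the compactification of $G$ as a $\mathbb{P}^1$-bundle over $E$. Multiplication by a non-zero integer $c$ extends to $\overline{G}$, and pulls the boundary divisor back to $|c|$ times itself. The sum of the boundary and the pullback of a symmetric ample divisor on $E$ is ample. A multiple of this sum defines an embedding $\iota:G\hookrightarrow\mathbb{P}^N_K$, and Tate's limit argument gives functions $\hat{h}_1,\hat{h}_2$ on $G(\overline{K})$ with
\[
h\circ\iota=\hat{h}_1+\hat{h}_2+O(1),\qquad\hat{h}_i(cy)=|c|^i\hat{h}_i(y)\quad(c\in\Z)
\]
(see \cite{vojta}, \cite{poonen}). Here $h$ is the absolute logarithmic Weil height. In particular, for integers $a$ and $b\neq0$,
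\begin{equation}\label{eqn:height}
by=aR\quad\Longrightarrow\quad h(\iota(y))\ll1+(a/b)^2,
\end{equation}
where the implied constant does not depend on $a$, $b$ or $y$.

We assume that $S$ was chosen so large that $\iota$ extends to a morphism $\cG\to\mathbb{P}^N_A$. Let $\Phi$ be a homogeneous polynomial of degree $d$ with coefficients in $A$ which does not vanish identically on $\iota(G)$. Let $\cX\subset\cG$ be the zero scheme of $\Phi\circ\iota$, and let $X$ be its generic fibre. Define $\Sigma\subset\Q$ to be the set of fractions $a/b$, in lowest terms, for which some $y\in X(\overline{K})$ satisfies $by=aR$. To control $\Sigma$ we use the Mordell--Lang conjecture.

\begin{theorem}[McQuillan \cite{mcquillan}]\label{thmML}
Let $X$ be a closed subvariety of a semi-abelian variety $G$ over $\overline{\Q}$. Let $\Gamma'$ be the group of points of $G(\overline{\Q})$ which have a non-zero multiple in a given finitely generated subgroup. Then the Zariski closure of $X(\overline{\Q})\cap\Gamma'$ is a finite union of translates of connected algebraic subgroups of $G$.
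\end{theorem}

\begin{lemma}\label{lem:finite}
The set $\Sigma$ is finite.
\end{lemma}
\begin{proof}
Every proper connected algebraic subgroup $H$ of $G_{\overline{K}}$ is contained in $\Gm$. Indeed, otherwise $H\to E$ is an isogeny along which the extension $G$ splits. The dual isogeny then kills $\delta P$, which has infinite order.

By Theorem \ref{thmML}, the points $y$ in the definition of $\Sigma$ therefore have only finitely many images $\overline{y}$ in $E$. Since $P$ has infinite order, the relation $b\overline{y}=aP$ determines $a/b$.
\end{proof}

\begin{proposition}\label{prop:upper}
There is a constant $\kappa_3$ with the following property. Let $M\geq1$ and $n$ be integers such that $nR$ lies in $\cX$ modulo $\fc_M$. Let $a$ and $b\neq0$ be coprime integers with $a\equiv bn\pmod M$ and $a/b\notin\Sigma$. Then
\[
\log\Nm\fc_M\leq\kappa_3\max\{|a|,|b|\}^2.
\]
\end{proposition}
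\begin{proof}
Let $Z\subset E$ be the preimage of the section $P$ under multiplication by $b$. It is finite and flat of degree $b^2$ over $A$. For a point $t$ of $Z$, the point $[a,b]\rho(t)$ lies above $(at,\delta P)$, so we obtain a morphism
\[
j:Z\to\cG,\qquad t\mapsto[a,b]\rho(t).
\]
By (P1) and \eqref{eqn:homog},
\begin{equation}\label{eqn:division}
b\cdot j(t)=[a,1][b,b]\rho(t)=[a,1]\rho(bt)=aR.
\end{equation}
Put $W=j^{-1}(\cX)$. As $a/b\notin\Sigma$, the generic fibre of $W$ is empty, and so its coordinate ring $\cO(W)$ is finite.

We first show that $W$ has a point over $A/\fc_M$, and work over this ring for the rest of the paragraph. We have $MR=0$, and hence $MP=0$. A prime dividing $b$ and $M$ would divide $a$, so there is an integer $c$ with $bc\equiv1\pmod M$. Then $t_0:=cP$ is a point of $Z$, and
\[
j(t_0)=[a,b][c,c]R=[1,bc](acR).
\]
Since $[1,bc]$ is a homomorphism, $j(t_0)$ is killed by $M$. Therefore $j(t_0)-nR$ is killed by $M$. By \eqref{eqn:division}, multiplying it by $b$ gives $(a-bn)R=0$. As $b$ and $M$ are coprime, $j(t_0)=nR$, and so $t_0$ is a point of $W$.

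This point is a homomorphism of $A$-algebras $\cO(W)\to A/\fc_M$, necessarily surjective. Hence
\[
\Nm\fc_M\leq\#\cO(W).
\]
It remains to bound the right hand side. Write $Z=\Spec B$. Then $B\otimes_AK=\prod_iL_i$ is a product of number fields with $\sum_i[L_i:K]=b^2$, and $B$ has finite index in its normalisation $\widetilde{B}$. The subscheme $W$ is cut out by the section $s=\Phi(\iota\circ j)$ of the invertible $B$-module $\mathcal{L}=(\iota\circ j)^*\cO(d)$, and $s$ is non-zero in each $L_i$. Put $\widetilde{\mathcal{L}}=\mathcal{L}\otimes_B\widetilde{B}$. The indices $[\widetilde{\mathcal{L}}:\mathcal{L}]$ and $[s\widetilde{B}:sB]$ are both equal to $[\widetilde{B}:B]$, so
\[
\#\cO(W)=[\mathcal{L}:sB]=[\widetilde{\mathcal{L}}:s\widetilde{B}].
\]
Let $y_i\in L_i^{N+1}$ be homogeneous coordinates for $\iota\circ j$ on $\Spec L_i$. Normalise the absolute values on $L_i$ by the modulus of Haar measure, and let $\|\cdot\|_w$ be the maximum norm. Then
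\[
\log[\widetilde{\mathcal{L}}:s\widetilde{B}]=\sum_i\sum_{w\nmid S}\log\frac{\|y_i\|_w^d}{|\Phi(y_i)|_w}.
\]
For each $i$, the corresponding terms at the places above $S$ have sum at least $-c_\Phi[L_i:\Q]$, where $c_\Phi$ depends only on $\Phi$. By the product formula, the sum over all places is $d[L_i:\Q]h(y_i)$. Using \eqref{eqn:division} and \eqref{eqn:height}, we conclude that
\[
\log\#\cO(W)\leq\sum_i[L_i:\Q]\big(dh(y_i)+c_\Phi\big)\ll b^2\big(1+(a/b)^2\big).\qedhere
\]
\end{proof}

\subsection{Profinite solutions are integers}
We now compare the two bounds. For $n\in\widehat{\Z}$ and a prime $\ell$, we write $n_\ell\in\Z_\ell$ for the component of $n$ at $\ell$.

\begin{proposition}\label{prop:main}
Let $n\in\widehat{\Z}$, and suppose that $nR\in\cG(\cO_v)$ lies in $X(K_v)$ for all $v\notin S$. Then $n\in\Z$.
\end{proposition}
\begin{proof}
The hypothesis implies that $nR\in\cX(\cO_v)$ for all $v\notin S$. Since $MR=0$ modulo $\fc_M$, any integer $n'\equiv n\pmod M$ has the property that $n'R$ lies in $\cX$ modulo $\fc_M$. Hence Proposition \ref{prop:upper} applies for every $M$.

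Let $\ell\neq p$ be a prime. We claim that there is $\tau\in\Sigma$ with
\begin{equation}\label{eqn:claim}
n_p=\tau\quad\text{and}\quad n_\ell=\tau.
\end{equation}
The first equality shows that $\tau$ is independent of $\ell$. So the claim implies that all components of $n$ are equal to one rational number, which must be an integer.

Suppose that the claim is false. Let $k$ be a large integer; the constants $C$ and $T$ below do not depend on it. Let $m$ be the power of $\ell$ with $p^k\leq m^2<\ell^2p^k$, and put
\[
M=m^2p^k,\qquad\Lambda=\{(a,b)\in\Z^2:a\equiv bn\ (\mathrm{mod}\ M)\}.
\]
Then $\Lambda$ has index $M$ in $\Z^2$, and both $m^2$ and $p^k$ are at most $\ell\sqrt{M}$.

\textit{Step 1: a short vector with slope outside $\Sigma$.} If $a/b\in\Sigma$ is in lowest terms, then $a-bn$ is non-zero in $\Z_p$ or in $\Z_\ell$, because \eqref{eqn:claim} fails. By Lemma \ref{lem:finite}, there is thus a constant $C\geq1$ such that
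\[
\gcd(M,a-bn)\leq C\sqrt{M}\qquad\text{for all }a/b\in\Sigma.
\]
The same bound holds for $(a,b)=(1,0)$. Now $g\cdot(a,b)$ belongs to $\Lambda$ exactly when $M/\gcd(M,a-bn)$ divides $g$. So, for any $T\geq1$, each of the $\#\Sigma+1$ lines spanned by these vectors contains at most $2CT+1$ points of $\Lambda$ in the square $[-T\sqrt{M},T\sqrt{M}]^2$.

The whole square contains at least $T^2$ points of $\Lambda$. Indeed, $[0,T\sqrt{M}]^2$ contains at least $T^2M$ integer points, at least $T^2$ of these lie in one coset of $\Lambda$, and we may subtract one of them from all the others. Fix $T$ with $T^2>(\#\Sigma+1)(2CT+1)$. We obtain a vector $g\cdot(a,b)\in\Lambda$, where $g\geq1$ and $a,b$ are coprime, such that
\[
b\neq0,\qquad a/b\notin\Sigma,\qquad H:=\max\{|a|,|b|\}\leq T\sqrt{M}/g.
\]

\textit{Step 2: removing the common factor.} Let $p^i$ be the exact power of $p$ dividing $g$, and put
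\[
g'=\gcd(g,m),\qquad k'=\max\{k-i,0\},\qquad M'=(m/g')^2p^{k'}.
\]
Since $M$ divides $g(a-bn)$, comparing valuations at $p$ and $\ell$ shows that $a\equiv bn\pmod{M'}$. We have $M\leq g'^2p^iM'$ and $g\geq g'p^i$, so
\begin{equation}\label{eqn:H}
H^2\leq T^2M'/p^i.
\end{equation}
As $H\geq1$, this gives $M'\geq p^i/T^2$. We also have $M'\geq p^{k-i}$, and multiplying the two inequalities gives $M'\geq p^{k/2}/T$. In particular $M'\geq M_0$ for large $k$.

\textit{Step 3: the contradiction.} Propositions \ref{prop:lower} and \ref{prop:upper}, applied to $M'$, and \eqref{eqn:H} give
\[
\tfrac12\kappa_1(k'+1)M'\leq\log\Nm\fc_{M'}\leq\kappa_3T^2M'/p^i.
\]
Therefore
\[
k+1\leq(k'+1)(i+1)\leq(k'+1)p^i\leq2\kappa_3T^2/\kappa_1,
\]
which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\xi\in\widehat{\Gamma}_X$. It is enough to show that $\xi\in\Gamma$, and for this we may replace $K$ by a finite extension. So we may assume that the endomorphisms of $E$ and the point $P$ are defined over $K$, that $G=G_{\delta P}$, and that $\Gamma$ contains $rR$ for some $r\geq1$. The multiples of $rR$ have finite index in $\Gamma$, so $\xi=\gamma+n\cdot rR$ with $\gamma\in\Gamma$ and $n\in\widehat{\Z}$.

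Choose a form $\Phi$ with integral coefficients which vanishes on $\iota(X-\gamma)$ but not on $\iota(G)$. Choose $S$ so large that the assumptions made above hold, and that $rnR$ lies in $(X-\gamma)(K_v)$ for all $v\notin S$. Proposition \ref{prop:main} gives $rn\in\Z$. As $\widehat{\Z}/\Z$ is torsion-free, $n\in\Z$, and hence $\xi\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\cX_K=G$ then $\cX=\cG$, and there is nothing to prove. Otherwise, for each $\mathfrak{m}$ consider the elements of $\widehat{\Gamma}$ whose image in the finite group $\cG(\cO_{K,S}/\mathfrak{m})$ lies in $\cX$. These sets are closed and non-empty, and they form a directed family. By compactness they have a common element, which lies in $\widehat{\Gamma}_{\cX_K}$. By Theorem \ref{thm1} it belongs to $\Gamma\cap\cX(K)$, and hence to $\cX(\cO_{K,S})$.
\end{proof}

\section{The Brauer--Manin obstruction on affine curves}
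Theorem \ref{thm2} is deduced from Theorem \ref{thm1} by means of the following two results.

\begin{theorem}[Harari {\cite[Th\'eor\`eme 4]{harari}}]\label{thmH}
Let $V$ be a torsor under a semi-abelian variety over a number field $K_0$, and suppose that the abelian quotient has finite Tate--Shafarevich group. If an adelic point of $V$ is orthogonal to $\Br(V)$, then its finite part lies in the closure of $V(K_0)$ in the space of finite adelic points of $V$.
\end{theorem}

\begin{theorem}[Stoll {\cite[Corollary 7.3 and Theorem 8.2]{stoll}}]\label{thmS}
Let $\overline{Y}$ be a smooth projective geometrically connected curve of positive genus over a number field $K_0$, and let $Z\subset\overline{Y}$ be a finite subscheme. Let $(x_v)$ be an adelic point orthogonal to $\Br(\overline{Y})$, with $x_v\in Z(K_{0,v})$ for all finite $v$. Then there is $y\in Z(K_0)$ with $x_v=y$ for all finite $v$.
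\end{theorem}

\subsection{Integral points of the generalised Jacobian}
We use the notation of Theorem \ref{thm2}. Put $L=K_0F$, and let $\sigma$ generate $\Gal(L|K_0)$. The endomorphisms of $E$ are defined over $L$, and $\sigma$ acts on them by complex conjugation.

Let $J$ be the generalised Jacobian of $C$ with modulus $D$ \cite[Chapter V]{serre}. It is an extension of $E$ by the norm one torus $\mathbb{T}$ of $L|K_0$. The curve $C-D$ embeds in a torsor $V$ under $J$, and its image is not contained, geometrically, in a translate of a proper algebraic subgroup. Fix an isomorphism $\mathbb{T}_L\simeq\Gm$. Then $J_L\simeq G_Q$ for a unique $Q\in E(L)$, which is, up to sign, the difference of the two geometric points of $D$. Since $\sigma$ acts by $-1$ on the characters of $\mathbb{T}$, we have $\sigma Q=-Q$.

Let $\mathcal{U}$ be a compact open subgroup of the group of finite adelic points of $J$, and put
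\[
\Gamma=J(K_0)\cap\mathcal{U}.
\]
At an archimedean place $v$, the group $\mathbb{T}(K_{0,v})$ is a circle, and so $J(K_{0,v})$ is compact. Thus $\Gamma$ is relatively compact in $J(K_{0,v})$ for every place $v$. By Kronecker's theorem $\Gamma\cap\mathbb{T}(K_0)$ is finite. It follows that $\Gamma$ is finitely generated, of rank at most one.

\begin{lemma}\label{lem:type}
If $Q$ has infinite order and $\Gamma$ is infinite, then $\Gamma$ is of Ribet type.
\end{lemma}
\begin{proof}
Choose $\delta$ as in Section \ref{sec:ribet}, choose a point $P$ with $\delta P=Q$, and put $K=L(P)$. Then $P$ has infinite order. We have $\sigma(\delta Q)=\overline{\delta}\sigma(Q)=\delta Q$, so $\delta^2P\in E(K_0)$, and $\delta^2$ is a non-zero integer.

Let $\gamma\in\Gamma$ have infinite order. Its image in $E(K_0)$ has infinite order too. Since $E(K_0)$ has rank one, there are non-zero integers $r,s$ such that $u:=r\gamma-s\rho(P)$ lies in $\Gm(K)$. At every place of $K$, the point $\gamma$ generates a relatively compact subgroup, and so does $\rho(P)$ by Lemma \ref{lem:compact}. Hence $u$ has absolute value one at every place, and is a root of unity. It follows that a non-zero multiple of $\rho(P)$ lies in $\Gamma$.
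\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(x_v)$ be an adelic point of $Y$ orthogonal to $\Br(Y)$, and let $f$ be the composite $Y\to C-D\to V$. By Theorem \ref{thmH} there is $z\in V(K_0)$ such that the finite part of $(f(x_v)-z)$ lies in $\mathcal{U}$, and is in the closure of $J(K_0)$. As $\mathcal{U}$ is open and profinite, it is then the image of an element $\xi\in\widehat{\Gamma}$.

We claim that the points $x_v$, for $v$ finite, all lie in one finite subscheme of $Y$. Since $f$ has finite fibres, this is clear if $\xi\in\Gamma$, and in particular if $\Gamma$ is finite. If $\Gamma$ is infinite and $Q$ has infinite order, then $\Gamma$ is of Ribet type by Lemma \ref{lem:type}. In this case Theorem \ref{thm1}, applied to the Zariski closure of $f(Y)-z$, gives $\xi\in\Gamma$.

Finally, suppose that $rQ=0$ for some $r\geq1$. Composing $[1,r]:G_Q\to G_0$ with the projection to $\Gm$ gives a non-trivial character $\chi$ of $J_L$. By Kronecker's theorem $\chi(\Gamma)$ is finite, so after replacing $\chi$ by a power we may assume that $\chi(\Gamma)=1$. By continuity, $\chi(f(x_v)-z)=1$ at all finite places. The function $\chi(f-z)$ on $Y_L$ is non-constant, so the claim holds in this case too.

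The smooth compactification $\overline{Y}$ dominates $C$, so it has positive genus, and $(x_v)$ is orthogonal to $\Br(\overline{Y})$. Theorem \ref{thmS} now shows that the finite part of $(x_v)$ comes from $Y(K_0)$. The opposite inclusion is the reciprocity law.
\end{proof}

\subsection{An example}\label{sec:example}
Let $E/\Q$ be the curve $y^2=x^3-2$. It has complex multiplication by the ring of integers of $\Q(\sqrt{-3})$, and the point $(3,5)$ has infinite order. Its conductor is $1728$ and its analytic rank is one \cite{cremona}, so it has rank one and finite Tate--Shafarevich group. Let $D$ be the closed point $x=-1$, whose geometric points are $(-1,\pm\sqrt{-3})$. In the coordinates $t=1/(x+1)$ and $s=yt^2$, the curve $Y=E-D$ is the affine quartic
\[
s^2=-3t^4+3t^3-3t^2+t.
\]
Theorem \ref{thm2} gives $Y(\A)^{\Br}_f=Y(\Q)$.

The endomorphism $\sqrt{-3}$ acts on $x$-coordinates by $x\mapsto-(x^3-8)/3x^2$, so it sends $(-1,\sqrt{-3})$ to $(3,\pm5)$. Hence the difference of the two punctures has infinite order, and $Y$ has no non-constant units, even over $\overline{\Q}$. The group $\Gamma$ is infinite and Zariski dense in $J$. By contrast, the Brauer--Manin set of the compactification $E$ contains the closure of $E(\Q)$, and is uncountable.

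\section{Possible generalisations}\label{sec:limits}
The proof of Theorem \ref{thm1} has little to spare: for $M=p^k$, the lower bound of Proposition \ref{prop:lower} exceeds the upper bound of Proposition \ref{prop:upper} only by a factor of order $\log M$. For a hypersurface in $G^r$ and the group $\Gamma^r$, Dirichlet's principle gives approximations of size $M^{r/(r+1)}$. Their squares are too large for the argument once $r\geq2$.

Complex multiplication enters twice, through the existence of $\rho$ and through the supply of endomorphisms of equal degree. The first use is the reason for the condition on $D$ in Theorem \ref{thm2}. If one removes from $E$ two rational points whose difference has infinite order, then $\sigma Q=Q$, and the integral points of the generalised Jacobian do not form a group of Ribet type. We have no substitute for Lemma \ref{lem:order} in that case, or for Zariski dense cyclic subgroups of $\Gm^2$.

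\end{document}
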